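\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{harm_thm}{Harmonic Theorem}
\newtheorem*{ord_thm}{Ordinal Theorem}
\newtheorem*{inf_thm}{Infinite Order Theorem}
\newtheorem*{gap_thm}{Gap Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Spec{\mathcal S}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}
\def\tow{\textnormal{tow}}
\def\rank{\textnormal{rank}}

\begin{document}

\title{Scl, zippers and ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

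\begin{abstract}
We show that the $\scl$ spectrum of a nonabelian free group contains a well-ordered set of
ordinal type $\omega^\omega$ inside the bounded interval $[\frac12,1)$, and that the whole
spectrum contains a well-ordered set of type $\omega^{\omega^2}$. Thus $1$ is an accumulation
point of infinite order, and the spectrum is not ordered like the set of volumes of hyperbolic
$3$-manifolds. The values below $1$ cannot all be obtained by surgery on finitely many elements.
We also bound the gaps in the spectrum near $x$ by the reciprocal of a tower of exponentials
whose height is linear in $x$. These results come from an exact calculation of $\scl$ on a family
of words in $F_2$ with arbitrarily many independent parameters.
\end{abstract}

\maketitle

\section{Introduction}

The stable commutator length of an element $g$ in the commutator subgroup of a group measures
the least complexity, per unit degree, of a surface whose boundary wraps around $g$. In a free
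group it is at least $\frac12$ when $g$ is nontrivial \cite{Duncan_Howie}, and it is always
rational \cite{Calegari_rational}. The set $\Spec$ of nonzero values is the {\em spectrum}.
It is the same for all nonabelian free groups, and computer experiments show that it has an
intricate structure, with harmonic series at many locations and scales.

Calegari \cite{Calegari_sails} gave the first explanation of this structure. He showed that an
element of a free product of Abelian groups gives rise, by {\em surgery}, to families of elements
of free groups whose stable commutator lengths converge. He also showed that $\Spec$ meets every
class in $\Q/\Z$, and that it contains an unbounded well-ordered set of ordinal type
$\omega^\omega$. Surgery families were studied further by Calegari--Walker \cite{CW_hulls} and
by Chen \cite{Chen}.

The model for this theory is Dehn surgery. By the work of J{\o}rgensen and Thurston
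(see \cite{Gromov}), all hyperbolic $3$-manifolds of volume less than a given constant are fillings
of finitely many manifolds. The set of volumes is well-ordered of type exactly $\omega^\omega$, and
each of its accumulation points has finite order. Fujiwara--Sela \cite{Fujiwara_Sela} found the
same ordinal for the set of exponential growth rates of a free group. It is natural to expect that
$\Spec$ follows this pattern too, and that surgery accounts for all of its accumulation. To our
knowledge, $\omega^\omega$ is the largest ordinal previously found in $\Spec$, and no accumulation
point of infinite order was known.

We show that the expectation is false. All the complexity of the volume spectrum already occurs
in $\Spec$ between $\frac12$ and $1$. The reason is a second source of accumulation, different
from surgery. Here is its simplest instance.

\begin{example}\label{first_example}
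In the free group on $a,b$, let $U=b\,a\,b\,a^2\,b\,a^3\cdots b\,a^t\,b$ with $t\ge 18$. Then
$$\scl\bigl(a^t\,b\,a^{-4t}\,b^{-1}\,a^t\;U\,a^{2t}\,U^{-1}\bigr)=1-\frac1{4t}.$$
\end{example}

The denominator here counts the syllables of $U$. We will see that each part of $U$ makes its own
contribution to the denominator, and that these contributions can be varied independently.

\subsection{Zippers}

Consider the word in Example~\ref{first_example} with an arbitrary $U$. One can always build a
surface by gluing $U$ to $U^{-1}$ along its whole length. We call such a seam a {\em zipper}.
Surfaces of this kind give $\scl\le 1$, however complicated $U$ may be.

To do better one must open the zipper on some fraction $f$ of the boundary. This allows $a^{2t}$ to
cancel against $a^{-4t}$, and saves $f/2$. But an open zipper may be assumed to be open from end
to end, so every syllable of $U$ must be disposed of in some other way. This can be done at no cost
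in Euler characteristic by using the syllables $a^t$, of which there is a limited supply. Hence $f$
is inversely proportional to a quantity $K$, which is a sum of local costs along $U$. We design
segments of $U$ whose local cost is $6-1/k$ for any prescribed $k$. Since $U$ may contain any number
of segments, we obtain limits of every finite order while $\scl$ stays below $1$.

\subsection{Faces}

The idea that a surface has spare capacity comes from \cite{Calegari_faces}. It is shown there that
the boundary of a compact hyperbolic surface lies projectively in the interior of a top-dimensional
face of the $\scl$ norm ball. So a sufficiently small multiple of any homologically trivial chain
can be added to that boundary with only a linear effect on $\scl$. Our calculation finds out exactly
how small, in a related situation. It does not depend logically on \cite{Calegari_faces}. The
cutting and pasting of surfaces that we use goes back to Culler \cite{Culler}.

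\subsection{Main results}

In \S~\ref{background_section} we recall the facts about $\scl$ that we need. In
\S~\ref{diagram_section} we encode surfaces by diagrams, and show that zippers open uniformly.
In \S~\ref{calculation_section} we carry out the main calculation:

\begin{harm_thm}
Let $m\ge 0$, let $k_1,\dots,k_m$ be positive integers, and let $t\ge 8m+18$ be an integer. There is
an explicit $w\in[F_2,F_2]$ with
$$\scl(w)=1-\frac{1}{4\left(t-\frac1{k_1}-\cdots-\frac1{k_m}\right)}.$$
\end{harm_thm}

The consequences for the spectrum are drawn in \S~\ref{spectrum_section}. The first is our main theorem.

\begin{ord_thm}
For each $r\ge1$, the spectrum $\Spec$ contains a well-ordered set of type $\omega^{\omega\cdot r}$
with supremum $(3r-1)/2$. In particular $\Spec\cap[\frac12,1)$ contains a well-ordered set of type
$\omega^\omega$. Moreover, $\Spec$ contains a well-ordered set of type $\omega^{\omega^2}$.
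\end{ord_thm}

It follows that the finiteness theorem of J{\o}rgensen and Thurston has no analogue for the
surgeries of \cite{Calegari_sails}.

\begin{inf_thm}
The number $1$ is an accumulation point of infinite order of $\Spec\cap[\frac12,1)$. This set is not
contained in the set of values obtained by surgery on finitely many elements of free products
$A*B$ of finitely generated free Abelian groups.
\end{inf_thm}

The new accumulation also has a quantitative effect. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$.

\begin{gap_thm}
For every integer $n\ge0$ and every real $x\ge \frac32 n+2250$, there is $s\in\Spec$ with
$x<s\le x+1/\tow(n)$.
\end{gap_thm}

These are all lower bounds on the richness of $\Spec$. We do not determine its order type, and we
neither prove nor assume that it is well-ordered.

\section{Background}\label{background_section}

The standard reference for this section is \cite{Calegari_scl}.

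\subsection{Definitions}

For $g\in[G,G]$, let $\cl(g)$ be the least length of an expression of $g$ as a product of commutators,
and let $\scl(g)=\lim_{n\to\infty}\cl(g^n)/n$.

Let $X$ be a space with fundamental group $G$, and let $\gamma$ be a loop representing $g$. A map to $X$
from a compact oriented surface $S$ is {\em admissible of degree $D$} if every boundary component
covers $\gamma$ with positive degree, and these degrees add up to $D>0$. Write $\chi^-(S)$ for the
Euler characteristic of $S$ after disks and spheres are discarded.

\begin{proposition}[{\cite[Ch.~2]{Calegari_scl}}]\label{geometric_formula}
The number $\scl(g)$ is the infimum of $-\chi^-(S)/2D$ over all admissible surfaces.
\end{proposition}

\subsection{The spectrum}

Let $\Spec$ be the set of values of $\scl$ on nontrivial elements of $[F_2,F_2]$. We use two
published results.

\begin{proposition}\label{cited_facts}
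\begin{enumerate}
\item If $g\in[G,G]$ and $h\in[H,H]$ have infinite order, then
$\scl_{G*H}(gh)=\scl_G(g)+\scl_H(h)+\frac12$.
\item For every $k$ there is a homomorphism $\varphi:F_k\to F_2$ such that $\scl(\varphi(g))=\scl(g)$
for all $g\in[F_k,F_k]$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Thm.~2.93]{Calegari_scl}. Part (2) follows from the Random Isometry Theorem of
Calegari--Walker \cite{CW_isometric}. Retracts preserve $\scl$, so (2) shows that every nonabelian free
group has spectrum $\Spec$. Together, (1) and (2) give
\begin{equation}\label{sum_equation}
s_1,\dots,s_r\in\Spec\quad\Longrightarrow\quad s_1+\cdots+s_r+\tfrac{r-1}2\in\Spec .
\end{equation}

For $X\subset\R$, let $X'$ be the set of accumulation points of $X$ in $\R$, and let $X^{(m)}$ be the
result of applying this operation $m$ times. A point that lies in $X^{(m)}$ for all $m\ge1$ is an
accumulation point of {\em infinite order}.

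\section{Diagrams and zippers}\label{diagram_section}

\subsection{Encoding surfaces as diagrams}

Let $w$ be a nontrivial cyclically reduced word in the commutator subgroup of $F_2=\langle a,b\rangle$.
It has some number $n$ of letters $b$, and the same number of letters $b^{-1}$. Regard $w$ as a cyclic
word, and call the $2n$ powers of $a$ between consecutive letters $b^{\pm1}$ its {\em syllables}.

A {\em band} is a pair $(\beta,\bar\beta)$, where $\beta$ is an occurrence of $b$ and $\bar\beta$ is an
occurrence of $b^{-1}$. We form a directed graph whose vertices are the syllables. Each band
contributes two edges:
\begin{itemize}
\item a {\em lower} edge, from the syllable before $\beta$ to the syllable after $\bar\beta$;
\item an {\em upper} edge, from the syllable before $\bar\beta$ to the syllable after $\beta$.
\end{itemize}
An edge is determined by its initial and terminal vertices.

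\begin{definition}
A {\em diagram of degree $D$} is a finite collection of closed walks in this graph, called
{\em regions}, with repetition allowed, such that
\begin{enumerate}
\item each syllable is visited $D$ times in total; and
\item each band is {\em balanced}: its lower and upper edges are traversed equally often.
\end{enumerate}
A region is a {\em disk} if the exponents of the syllables along it add up to zero. The {\em weight}
of a collection of regions, visits or traversals is its cardinality divided by $D$. We write $\kappa$
for the weight of the disks.
\end{definition}

A diagram may also be specified by assigning non-negative rational weights to finitely many closed
walks, and clearing denominators.

The next lemma is a variant of the formula in \cite[\S~3]{Calegari_sails}; compare also \cite{CFL}.
We include its proof.

\begin{lemma}\label{diagram_lemma}
We have $2\,\scl(w)=n-\sup\kappa$, where the supremum is over all diagrams.
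\end{lemma}
\begin{proof}
Let $X$ be the wedge of two circles $a$ and $b$, and let $S\to X$ be admissible of degree $D$. Discard
closed components. No component is a disk, because $w$ has infinite order, so $\chi^-(S)=\chi(S)$.
Make the map transverse to the midpoint of $b$. Loops in the preimage of this point can be removed by
compressing and discarding closed components, and this does not decrease $\chi$. What is left consists
of $nD$ arcs, each joining a letter $b$ of $\partial S$ to a letter $b^{-1}$.

Cut along these arcs to obtain a surface $S'$ with $\chi(S')=\chi(S)+nD$. It maps to a subspace that
deformation retracts to the circle $a$. The components of $\partial S'$ form a diagram of degree $D$.
A component of $S'$ with positive Euler characteristic is a topological disk, so its boundary has
exponent sum zero. Hence $\chi(S')\le\kappa D$, and $-\chi(S)/D\ge n-\kappa$.

Conversely, take a diagram of degree $D$ in which $e$ regions are not disks, and a large integer $N$.
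Fill $N$ copies of each disk region with topological disks mapping to the circle $a$. Replace each of
the other regions by its $N$-fold repetition. The total exponent sum of these $e$ regions is zero,
since $w\in[F_2,F_2]$. So if $e>0$ they bound a connected planar surface mapping to the circle $a$.
For each band, pair off the traversals of its lower and upper edges, and join each pair by a rectangle
mapping to $b$. The result is admissible of degree $ND$. It has no disk or sphere components, and its
Euler characteristic is at least $(\kappa-n)ND-e$. Now let $N\to\infty$ and apply
Proposition~\ref{geometric_formula}.
\end{proof}

\subsection{Words with a zipper}

Fix integers $t,L\ge1$ and nonzero integers $n_1,\dots,n_L$. From now on,
\begin{equation}\label{word_equation}
U=b\,a^{n_1}\,b\,a^{n_2}\cdots b\,a^{n_L}\,b,\qquad
w=a^t\,b\,a^{-4t}\,b^{-1}\,a^t\;U\,a^{2t}\,U^{-1}.
\end{equation}
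This word is cyclically reduced, it lies in $[F_2,F_2]$, and it has $n=L+2$. We name its syllables and
its letters $b^{\pm1}$, in order, as follows:
$$w=v\;b_*\;p\;\bar b_*\;v'\;b_0\,u_1\,b_1\cdots u_L\,b_L\;q\;\bar b_L\,d_L\cdots\bar b_1\,d_1\,\bar b_0 .$$
The {\em valleys} $v,v'$ have exponent $t$. The {\em peaks} $p,q$ have exponents $-4t$ and $2t$. The
syllables $u_i$ and $d_i$ have exponents $n_i$ and $-n_i$. We write $(i,j)$ for the band
$(b_i,\bar b_j)$, and call the bands $(i,i)$ with $0\le i\le L$ {\em diagonal}. The edges of any band
can be read from this table:
$$\begin{array}{c|cccc}
i & * & 0 & 0<i<L & L\\ \hline
\text{before } b_i & v & v' & u_i & u_L\\
\text{after } \bar b_i & v' & v & d_i & d_L\\ \hline
\text{before } \bar b_i & p & d_1 & d_{i+1} & q\\
\text{after } b_i & p & u_1 & u_{i+1} & q
\end{array}$$
For instance, if $0<i,j<L$ then the band $(i,j)$ has lower edge $u_i\to d_j$ and upper edge
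$d_{j+1}\to u_{i+1}$.

Lower edges go from a valley or a $u_i$ to a valley or a $d_j$. Upper edges go from a peak or a $d_j$
to a peak or a $u_i$. So a region consists entirely of valleys, or entirely of peaks, or else it is a
cyclic concatenation of walks of the form
$$u_i,\ \text{some valleys},\ d_j,\ \text{some peaks}.$$
In particular, each region visits the $u$'s and the $d$'s equally often. A {\em bigon} is a region of
the form $u_i\to d_i\to u_i$ of length two. Bigons are disks.

\begin{lemma}[Zipping]\label{zipping_lemma}
For every diagram there is a diagram of the same degree, with at least as many disks, and a number
$f\in[0,1]$, such that the bigon $(u_i\,d_i)$ has weight $1-f$ for every $i$, and the edge $q\to q$
has weight $1-f$.
\end{lemma}
\begin{proof}
Take two traversals of edges $x\to y$ and $x'\to y'$, both lower or both upper. A {\em switch} replaces
them by $x\to y'$ and $x'\to y$. It either merges two regions or splits one region in two, so it
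decreases the number of disks by at most one. If the old edges belong to the bands $(i,j)$ and
$(i',j')$, the new ones belong to $(i,j')$ and $(i',j)$. So if we switch upper edges of two bands, and
also lower edges of the same two bands, we get a diagram again.

There are finitely many diagrams of the given degree. Among those with the most disks, choose one with
the most traversals of edges of diagonal bands. We claim that every traversal of $u_i\to d_i$ or of
$d_i\to u_i$ lies in a bigon.

Suppose that some region other than a bigon contains $x\to u_i\to d_i\to y$. Switch the upper edges
$x\to u_i$ and $d_i\to y$. This splits off a bigon and leaves a region with the original exponent sum,
so it increases the number of disks by one. If $x=d_i$ or $y=u_i$, then the number of traversals of
each edge is unchanged. We then have a diagram with more disks, which is impossible. Otherwise neither
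of the two old bands is diagonal, whereas the new edge $d_i\to u_i$ belongs to the diagonal band
$(i-1,i-1)$. Make the corresponding switch of lower edges. The resulting diagram has at least as many
disks as the chosen one, and more diagonal traversals, which is also impossible. The case of
$x\to d_i\to u_i\to y$ is the same, with upper and lower exchanged. This proves the claim.

For $0<i<L$, the band $(i,i)$ has edges $u_i\to d_i$ and $d_{i+1}\to u_{i+1}$. Since it is balanced, the
claim shows that the bigons at $i$ and at $i+1$ have equal weight. Finally, the band $(L,L)$ has edges
$u_L\to d_L$ and $q\to q$.
\end{proof}

\section{An exact calculation}\label{calculation_section}

Throughout this section we fix $m\ge0$, positive integers $k_1,\dots,k_m$, and an integer $t\ge8m+18$.
We put
$$K=t-\frac1{k_1}-\cdots-\frac1{k_m},$$
and note that $K\ge18$.

\subsection{Runs, patches and spacers}

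We give each {\em position} $i\in\{1,\dots,L\}$ a {\em label} $\ell_i\in\{1,\dots,t\}$ and a
{\em height} $h_i\in\{-2,-1,0,1\}$, and we set
$$n_i=\ell_i+4t\,h_i .$$
For each $c\in\{1,\dots,m\}$ there are two {\em blocks} of consecutive positions with label $c$:
\begin{itemize}
\item a {\em run}, with heights $-2,0,0,\dots,0,-2$, where there are $2k_c$ zeros;
\item a {\em patch}, with heights $1,-1,1$.
\end{itemize}
There are $t-6m$ further positions, called {\em spacers}. They have height $0$, and they have the
distinct labels $m+1,\dots,t-5m$. We arrange the positions in any order such that $1$ and $L$ are
spacers, and any two blocks are separated by a spacer. This is possible because $t-6m\ge 2m+2$.

\begin{theorem}[Harmonic]\label{harmonic_theorem}
With these exponents, the word $w$ of \eqref{word_equation} satisfies
$$\scl(w)=1-\frac1{4K}.$$
\end{theorem}

Example~\ref{first_example} is the case $m=0$. By Lemma~\ref{diagram_lemma}, we have to show that the
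largest value of $\kappa$ is $L+1/(2K)$.

\subsection{Cells and strips}

A {\em cell} is a disk, other than a bigon, that visits the $u$'s exactly once and does not visit $q$.
It consists of some $u_i$, then $\rho$ valleys, then some $d_j$, then $s$ copies of $p$, where
$$\ell_i-\ell_j+4t(h_i-h_j)+\rho t-4st=0 .$$
Reducing modulo $t$ gives $\ell_i=\ell_j$, and then $\rho$ is divisible by $4$. Write $\rho=4r$. We say
that the cell has {\em type} $(i,j;r,s)$. The conditions on a type are
\begin{equation}\label{cell_equation}
\ell_i=\ell_j,\qquad s-r=h_i-h_j,\qquad r,s\ge0 ,
\end{equation}
together with $r=s\ge1$ if $i=j$. A cell contains the edge $u_i\to d_j$ exactly when $r=0$, and it
contains the edge $d_j\to u_i$ exactly when $s=0$. In either case $i\ne j$. Then $i$ and $j$ lie in
blocks, since they have the same label, and in particular $1<i,j<L$.

\begin{definition}
A {\em strip} is a sequence of one or more cells with index pairs $(i,j),(i+1,j+1),\dots$, such that
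$r=0$ for every cell but the last, and $s=0$ for every cell but the first. It is {\em complete} if its
first cell has $s\ge1$ and its last cell has $r\ge1$. Otherwise it is {\em broken}.
\end{definition}

If a strip is broken, or has more than one cell, then each of its cells has $r=0$ or $s=0$. So its
$u$-indices lie in a single block, and its $d$-indices lie in a single block with the same label.

\subsection{An efficient diagram}

\begin{lemma}\label{upper_lemma}
There is a diagram with $\kappa\ge L+1/(2K)$.
\end{lemma}
\begin{proof}
We first give a combination of complete strips that visits each $u_i$ and each $d_i$ with total
coefficient $1$. Write $[i,j;1]$ for a single cell of type $(i,j;1,1)$. For $e\ge2$, write $[i,j;e]$
for a complete strip of $e$ cells starting with the pair $(i,j)$. The types of its cells are determined
by \eqref{cell_equation}.

For each spacer $i$ take $[i,i;1]$ with coefficient $1$. Now consider a run $R_0,\dots,R_{2k+1}$ and the
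patch $P_1,P_2,P_3$ with the same label. For these we take the following strips.
$$\begin{array}{l|c|c}
\text{strips} & \text{coefficient of each} & \sum r \text{ on each}\\ \hline
{[R_1,R_0;2k+1]} & 1-1/k & 2\\
{[R_0,R_{2k+1};1]} & 1-1/k & 1\\
{[R_0,R_0;1]},\ \ {[R_{2k+1},R_{2k+1};1]} & 1/k & 1\\
{[P_1,R_{2e-1};2]},\ \ {[R_{2e-1},P_2;2]}\quad(1\le e\le k) & 1/k & 1\\
{[P_3,P_1;1]} & 1 & 1
\end{array}$$
Each position in the two blocks occurs with total coefficient $1$ as a $u$-index, and also as a
$d$-index. The table contributes $3(1-1/k)+2/k+2+1=6-1/k$ to $\sum r$. So over all cells, counted with
their coefficients, $\sum r=K$. By \eqref{cell_equation} we also have $\sum s=K$.

In a cell with $r\ge1$ we use the string of valleys $(v'v)^{2r}$. There is one exception: in the cell
$[1,1;1]$ we use $v'v'vv$.

Put $f=1/(2K)$. The diagram consists of
\begin{itemize}
\item the cells above, with weights equal to $f$ times their coefficients;
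\item every bigon, with weight $1-f$;
\item the disk $(p\,q\,q)$, with weight $f$;
\item the loop $(p)$ with weight $\frac12-f$, and the loop $(q)$ with weight $1-2f$.
\end{itemize}
The cells visit each valley with weight $2Kf=1$, and they visit $p$ with weight $Kf=\frac12$. It follows
that every syllable has weight $1$.

We check that the bands are balanced. Both edges of each diagonal band have weight $1-f$. For the edge
$v'\to v$ of $(0,0)$, this holds because the only other edge used out of $v'$ is $v'\to v'$, which has
weight $f$. For the edge $q\to q$ of $(L,L)$, the weight is $f+(1-2f)$. The remaining edges of diagonal
bands occur only in bigons.

Next let $0\le i,j\le L$ with $i\ne j$. If $0<i,j<L$, the two edges of $(i,j)$ occur only in consecutive
cells of a strip, so they have equal weight. If $i$ or $j$ is $0$ or $L$, neither edge is used.

Finally, fix a letter $b^{\pm1}$ of $w$. The lower edges of the bands containing it have total weight
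$1$, and so do the upper edges, because every syllable has weight $1$. So if all but one of these bands
are balanced, the last one is too. This deals with the bands $(i,*)$ and $(*,j)$ for $0\le i,j\le L$,
and then with $(*,*)$.

The bigons, the cells and $(p\,q\,q)$ are disks. Their total weight is $L(1-f)+Lf+f$.
\end{proof}

\subsection{No diagram is better}

Give each position $i$ a {\em price} $y_i$. In the run with label $c$, the positions of height $0$ have
price $1/(4k_c)$. In the patch with label $c$, the middle position has price $\frac12-1/(2k_c)$. Every
other position has price $\frac12$. The prices in a run add up to $\frac32$, and those in a patch add up
to $\frac32-1/(2k_c)$. Hence
\begin{equation}\label{price_equation}
0\le y_i\le\tfrac12,\qquad 2\sum_{i=1}^L y_i=K .
\end{equation}
The {\em price} of a strip is the sum of $y_i+y_j$ over its cells, and its {\em cost} is the sum of
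$(r+s)/2$ over its cells.

\begin{lemma}\label{strip_lemma}
The price of a complete strip is at most its cost. The price of a broken strip is at most $3$.
\end{lemma}
\begin{proof}
The second statement holds because the prices in a block add up to at most $\frac32$. A complete strip
with one cell has cost at least $1$ and price at most $1$.

Consider a complete strip with at least two cells. By \eqref{cell_equation}, its first cell has
$h_i>h_j$, its last cell has $h_i<h_j$, and the others have $h_i=h_j$. Its cost is half the sum of
$|h_i-h_j|$ over the first and last cells.

Suppose both blocks are the run. Then the first cell has heights $(0,-2)$ and the last has heights
$(-2,0)$, so the cost is $2$. The $u$-indices miss the left end of the run, and the $d$-indices miss the
right end. So the price is at most $1+1$.

Now suppose one of the blocks is the patch, so that there are two or three cells. If there were three,
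the middle cell would have $h_i=h_j=-1$ and hence $i=j$, which is impossible. So there are two cells,
with pairs $(i,j)$ and $(i+1,j+1)$, and the price is at most $2$. The conditions $h_i>h_j$ and
$h_{i+1}<h_{j+1}$ leave only these possibilities:
$$\begin{array}{c|ccccc}
(h_i,h_{i+1}) & (1,-1) & (1,-1) & (0,-2) & (1,-1) & (0,0)\\
(h_j,h_{j+1}) & (-1,1) & (-2,0) & (-1,1) & (0,0) & (-1,1)\\ \hline
\text{cost} & 2 & 2 & 2 & 1 & 1
\end{array}$$
In the last two cases the price is $\frac12+\left(\frac12-\frac1{2k_c}\right)+\frac2{4k_c}=1$.
\end{proof}

\begin{lemma}\label{lower_lemma}
Every diagram has $\kappa\le L+1/(2K)$.
\end{lemma}
\begin{proof}
We may assume the conclusion of Lemma~\ref{zipping_lemma}. Call a region {\em bad} if it visits some
$u_i$ and is neither a bigon nor a cell. Let $B$ be the total weight of the visits that bad regions make
to the $u$'s. This is also the weight of their visits to the $d$'s. Each $u_i$ and each $d_i$ is visited
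with weight exactly $f$ by cells and bad regions together. So the cells have weight $Lf-B$.

\smallskip
{\em Step 1: counting disks.}
Consider a disk that is neither a bigon nor a cell. If it visits the $u$'s at least twice, it is bad,
and such disks have weight at most $B/2$. If it visits them once, it must visit $q$. If it does not visit
them, it consists of peaks, since the valleys have positive exponent, and then it visits both $p$ and $q$.
In the last two cases the disk enters $q$ by an edge other than $q\to q$. These edges have total weight $f$.
Therefore
\begin{equation}\label{disk_equation}
\kappa\le L(1-f)+(Lf-B)+\frac B2+f=L+f-\frac B2 .
\end{equation}

\smallskip
{\em Step 2: assembling cells into strips.}
For each band, choose a bijection between the traversals of its lower and upper edges. If a cell of type
$(i,j;r,s)$ has $r=0$, then its edge $u_i\to d_j$ is paired with a traversal of $d_{j+1}\to u_{i+1}$. If
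it has $s=0$, then its edge $d_j\to u_i$ is paired with a traversal of $u_{i-1}\to d_{j-1}$. Here we use
that $1<i,j<L$. Since $i\ne j$, the paired traversal lies in a cell or in a bad region.

Link two cells when they contain paired traversals of this kind. This partitions the cells into strips.
Each broken strip is paired, at one end at least, with a traversal in a bad region of an edge between a
$u$ and a $d$. Such traversals have weight at most $2B$. So the broken strips have weight at most $2B$.

\smallskip
{\em Step 3: counting valleys.}
In the following, $\sum$ denotes the sum over all cells of the diagram, divided by the degree. By
\eqref{price_equation},
$$\sum(y_i+y_j)\ge fK-B .$$
So Lemma~\ref{strip_lemma} and Step 2 give
$$\sum\frac{r+s}2\ge fK-B-3\cdot 2B=fK-7B .$$
Over cells and bad regions together, the heights of the $u$'s and the heights of the $d$'s have the same
total. Any two heights differ by at most $3$, so $\sum(h_i-h_j)\le3B$. By \eqref{cell_equation},
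$$\sum r=\sum\frac{r+s}2-\frac12\sum(h_i-h_j)\ge fK-9B .$$
On the other hand, a cell makes $4r$ visits to valleys, and the two valleys have total weight $2$.
Hence $\sum r\le\frac12$, and
$$f\le\frac1{2K}+\frac{9B}K\le\frac1{2K}+\frac B2$$
because $K\ge18$. Substituting in \eqref{disk_equation} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{harmonic_theorem}]
By Lemmas~\ref{diagram_lemma}, \ref{upper_lemma} and \ref{lower_lemma},
$$2\,\scl(w)=(L+2)-\left(L+\frac1{2K}\right)=2-\frac1{2K}.\qedhere$$
\end{proof}

Every rational number is congruent modulo $\Z$ to some $-m/k$. Taking all the $k_c$ equal to $k$, we
obtain a counterpart in a bounded interval of the Denominator Theorem of \cite{Calegari_sails}.

\begin{corollary}
For every $x\in\Q$, the number $1-1/(4(x+t))$ lies in $\Spec$ for all sufficiently large integers $t$.
\end{corollary}

In particular, every finite subset of $\Spec$ reappears just below $1$, transformed by any one of
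infinitely many M\"obius maps.

\section{Ordinals and gaps}\label{spectrum_section}

\subsection{Ordinal types}

Say that $X\subset\R$ has {\em type $\omega^\alpha$ at $x$}, where $\alpha\ge1$, if $X$ is well-ordered
of type $\omega^\alpha$ and has supremum $x$. Every nonempty final segment of $\omega^\alpha$ has type
$\omega^\alpha$. So in this case $X\cap(x-\epsilon,x)$ also has type $\omega^\alpha$ at $x$, for every
$\epsilon>0$.

\begin{lemma}\label{product_lemma}
If $X$ has type $\omega^\alpha$ at $x$ and $Y$ has type $\omega^\beta$ at $y$, then the set of sums $X+Y$
contains a set of type $\omega^{\beta+\alpha}$ at $x+y$.
\end{lemma}
\begin{proof}
After translating we may assume $x=y=0$. For $z\in X$, let $z^+$ be its successor in $X$. The set
$(z^++Y)\cap(z,z^+)$ has type $\omega^\beta$ at $z^+$. The intervals $(z,z^+)$ are disjoint, and they are
ordered like $X$. So the union of these sets has type $\omega^\beta\cdot\omega^\alpha$, and its supremum
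is $0$.
\end{proof}

\begin{theorem}[Ordinals]\label{ordinal_theorem}
For each $r\ge1$, the spectrum $\Spec$ contains a set of type $\omega^{\omega\cdot r}$ at $(3r-1)/2$.
Moreover, $\Spec$ contains a well-ordered set of type $\omega^{\omega^2}$.
\end{theorem}
\begin{proof}
The set $\{-1/k : k\ge1\}$ has type $\omega$ at $0$. Let $m\ge1$ and $t_m=8m+18$. By
Lemma~\ref{product_lemma} and induction, the numbers $t_m-1/k_1-\cdots-1/k_m$ include a set $X_m$ of type
$\omega^m$ at $t_m$. We may assume $X_m\subset(t_m-1,t_m)$. The union of the $X_m$ is then unbounded, and
it is well-ordered of type $\omega+\omega^2+\cdots=\omega^\omega$. By Theorem~\ref{harmonic_theorem}, the
increasing map $K\mapsto1-1/(4K)$ sends this union into $\Spec$. Its image has type $\omega^\omega$ at $1$.

By \eqref{sum_equation} and Lemma~\ref{product_lemma}, it follows that $\Spec$ contains a set $Y_r$ of type
$\omega^{\omega\cdot r}$ at $r+(r-1)/2$. We may assume that $Y_r$ lies within distance $1$ of its supremum.
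Then $Y_r$ lies to the left of $Y_{r+1}$, and the union of the $Y_r$ has type
$\omega^{\omega}+\omega^{\omega\cdot2}+\cdots=\omega^{\omega^2}$.
\end{proof}

\subsection{Surgery}

Let $A$ and $B$ be finitely generated free Abelian groups, and let $w$ lie in the commutator subgroup of
$A*B$. As in \cite{Calegari_sails}, a {\em surgery} is a homomorphism $\rho:A*B\to A'*B'$ induced by
homomorphisms of $A$ and $B$ to free Abelian groups $A'$ and $B'$. Let $\Spec(w)$ be the set of numbers
$\scl(\rho(w))$, as $\rho$ ranges over all surgeries.

\begin{proposition}\label{surgery_proposition}
There is an $m$ such that $\Spec(w)^{(m)}$ is empty.
\end{proposition}
\begin{proof}
We may assume that $w$ is cyclically reduced, with $k$ syllables in each factor. We induct on $k$; if
$k=0$ then $w$ is trivial. A surgery that kills a syllable factors through one of finitely many surgeries,
each of which reduces $k$. Taking accumulation points commutes with finite unions. So it is enough to
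consider surgeries that kill no syllable.

For such a surgery, let $N\subset A\oplus B$ be the direct sum of the kernels on the two factors. The
formula of \cite[\S\S~3.3--3.5]{Calegari_sails} says that
$$2\,\scl(\rho(w))=k-\sup\sum_i t_i .$$
Here the supremum is over the points of a polyhedron, and over the ways of writing such a point as
$\sum_i t_i v_i$ plus a non-negative remainder, where $t_i>0$ and each $v_i$ is a {\em disk vector}. A disk
vector counts the edges of a closed walk through the syllables in one factor, whose syllables add up to an
element of $N$. At each point of the polyhedron every syllable has total weight $1$. The homological
constraint is therefore automatic, and the polyhedron does not depend on $\rho$. So $\scl(\rho(w))$ is a
function $\sigma(N)$ of $N$ alone, and it does not increase when $N$ is enlarged.

Let $Z_d$ be the set of values $\sigma(N)$ with $\rank(N)\le d$. Suppose that $\sigma(N_j)\in Z_d$ is a
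convergent sequence of distinct numbers. Pass to a subsequence along which the indicator functions of the
$N_j$ converge pointwise. The limit is the indicator function of a subgroup $N$. This subgroup is the sum
of a direct summand of $A$ and a direct summand of $B$, and it contains no syllable. Since $N$ is finitely
generated, $N\subset N_j$ for all large $j$.

Fix $e$. For large $j$, every disk vector for $N_j$ of length at most $e$ is a disk vector for $N$. The
longer ones contribute at most $2k/e$ to $\sum t_i$. So $0\le\sigma(N)-\sigma(N_j)\le k/e$ for large $j$,
which shows that $\sigma(N_j)\to\sigma(N)$. The values are distinct, so $N\ne N_j$ for large $j$. As $N$ is
a direct summand, $\rank(N)<\rank(N_j)\le d$.

Thus $Z_d'\subset Z_{d-1}$, where $Z_{-1}$ is empty. Apply this repeatedly, starting with
$d=\rank(A\oplus B)$.
\end{proof}

\begin{theorem}[Infinite order]\label{infinite_order_theorem}
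The number $1$ is an accumulation point of infinite order of $\Spec\cap[\frac12,1)$. This set is not
contained in any finite union of sets $\Spec(w)$.
\end{theorem}
\begin{proof}
If $X$ has type $\omega^m$ at $x$, then $x\in X^{(m)}$. This is clear for $m=1$. In general $X$ is a union
of $\omega$ consecutive pieces of type $\omega^{m-1}$, whose suprema increase strictly to $x$, and the claim
follows by induction.

Put $\Spec_1=\Spec\cap[\frac12,1)$. The proof of Theorem~\ref{ordinal_theorem} now shows that
$1-1/(4t_j)\in\Spec_1^{(j)}$ for every $j$. The sets $\Spec_1^{(m)}$ with $m\ge1$ are closed, and they
decrease with $m$. So each of them contains $1$. The second statement follows from
Proposition~\ref{surgery_proposition}.
\end{proof}

\begin{remark}
By \eqref{sum_equation}, the number $s+\frac32$ is an accumulation point of infinite order for every
$s\in\Spec$. Since $\Spec$ meets every class in $\Q/\Z$ \cite{Calegari_sails}, every such class contains an
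accumulation point of infinite order.
\end{remark}

\subsection{Gaps}

Close to $1$, a single element of $F_2$ has many parameters available. We choose them by the greedy
algorithm of Fibonacci and Sylvester \cite{Sylvester}.

\begin{lemma}\label{greedy_lemma}
If $0<\epsilon\le1/1000$, there is a $\delta$ with $1-\delta\in\Spec$ and
$0<\epsilon-\delta\le2^{-1/\epsilon}$.
\end{lemma}
\begin{proof}
Put $X=1/(4\epsilon)$, so that $X\ge250$. Let $t=\lfloor X\rfloor+1$ and $m=\lfloor(t-18)/8\rfloor$. Let
$\theta_0=t-X\in(0,1]$, and for $1\le j\le m$ define
$$k_j=\lfloor1/\theta_{j-1}\rfloor+1,\qquad\theta_j=\theta_{j-1}-1/k_j .$$
Then $0<\theta_j\le\theta_{j-1}^2/(1+\theta_{j-1})$. Hence $\theta_1\le\frac12$ and
$\theta_m\le2^{-2^{m-1}}$. We have $m-1\ge(X-33)/8\ge X/10$, and $2^{X/10}\ge4X$. So
$\theta_m\le2^{-1/\epsilon}$.

Apply Theorem~\ref{harmonic_theorem} with these parameters. Then $K=X+\theta_m$, and $\delta=1/(4K)$
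satisfies $\epsilon-\delta=\theta_m/(4XK)\in(0,\theta_m]$.
\end{proof}

\begin{theorem}[Gaps]
For every integer $n\ge0$ and every real $x\ge\frac32n+2250$, there is $s\in\Spec$ with
$x<s\le x+1/\tow(n)$.
\end{theorem}
\begin{proof}
Choose the integer $r$ for which $\epsilon_0=(3r-1)/2-x$ lies in $(0,\frac32]$. Then $r\ge n+1500$. For
$1\le i\le r$ we choose $\delta_i$ with $1-\delta_i\in\Spec$, in such a way that
$\epsilon_i=\epsilon_{i-1}-\delta_i$ stays positive.

While $\epsilon_{i-1}>1/1000$, take $\delta_i=1/1000$. This is allowed by Theorem~\ref{harmonic_theorem}
with $m=0$ and $t=250$, and it happens fewer than $1500$ times. At each later step use
Lemma~\ref{greedy_lemma}, which gives $1/\epsilon_i\ge2^{1/\epsilon_{i-1}}$. There are at least $n$ later
steps, so $1/\epsilon_r\ge\tow(n)$. By \eqref{sum_equation}, the spectrum contains
$$\sum_{i=1}^r(1-\delta_i)+\frac{r-1}2=x+\epsilon_r .\qedhere$$
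\end{proof}

\subsection{What remains}

The ordinal $\omega^{\omega^2}$ comes from using the mechanism of \S~\ref{calculation_section} once and then
taking sums. We have no reason to believe that it is optimal. If the local costs along $U$ could themselves
accumulate to infinite order, larger ordinals would appear.

\begin{question}
Which ordinals embed in $\Spec$? Does $\omega^{\omega^\omega}$? Is $1$ the least accumulation point of
infinite order?
\end{question}

\end{document}
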